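\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand\TT{\mathbb{T}}
\newcommand\DD{\mathbb{D}}
\newcommand{\cD}{{\mathcal{D}}}
\DeclareMathOperator{\re}{Re}

\title[A short proof of the kernel estimate]
{A short proof of the kernel estimate in Dirichlet type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
El-Fallah, Elmadani and Kellay determined, up to absolute constants, the
diagonal of the reproducing kernel of the Dirichlet type space $\cD(\mu)$.
We give a short proof of their theorem, with explicit constants, starting
from the definition of the norm. The upper estimate comes from the
Fej\'er--Riesz inequality. The lower estimate comes from the dual
inequality, applied to an integral of Szeg\H{o} kernels along a radius.
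The same argument yields the capacity of arcs, and it gives the kernel
estimate for superharmonic weights as well.
\end{abstract}

\maketitle

\section{Introduction}

Write $\DD$ for the unit disc, $\TT$ for its boundary, $m$ for normalized
arc length on $\TT$ and $H^2$ for the Hardy space. The \emph{local Dirichlet
integral} of $f\in H^2$ at $\xi\in\TT$ is
\begin{equation}\label{local}
\cD_\xi(f):=\int_\TT\frac{|f(\lambda)-f(\xi)|^2}{|\lambda-\xi|^2}\,dm(\lambda).
\end{equation}
Here $f(\xi)$ is the non-tangential limit, and $\cD_\xi(f)=\infty$ when this
limit does not exist. To a finite positive measure $\mu$ on $\TT$ one
attaches the \emph{Dirichlet type space} $\cD(\mu)$, formed by the
$f\in H^2$ for which
$$
\|f\|_\mu^2:=\|f\|_{H^2}^2+\int\cD_\xi(f)\,d\mu(\xi)
$$
is finite. The choices $\mu=0$ and $\mu=m$ give the Hardy space and the
classical Dirichlet space. The family originates in Richter's model for
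cyclic analytic $2$-isometries \cite{Ri}.

\subsection{Reproducing kernels}
On the diagonal, the reproducing kernel of $\cD(\mu)$ is given by
\begin{equation}\label{extremal}
k^\mu(z,z)=\sup\{|f(z)|^2 : f\in\cD(\mu),\ \|f\|_\mu\le1\}.
\end{equation}
El-Fallah, Elmadani and Kellay \cite[Theorem 1]{EEK} found its size in terms
of the Poisson integral
\begin{equation}\label{poisson}
P[\mu](z):=\int\frac{1-|z|^2}{|1-\overline{\xi}z|^2}\,d\mu(\xi).
\end{equation}
We prove their result in the following form.

\begin{theor}\label{thkernel}
For every finite positive measure $\mu$ on $\TT$, every $\zeta\in\TT$ and
every $0\le\rho<1$,
$$
\frac{1+J}{1+4\pi}\le k^\mu(\rho\zeta,\rho\zeta)\le(1+16\pi)(1+J),
\quad\text{where}\quad
J:=\int_0^\rho\frac{dt}{(1-t)P[\mu](t\zeta)+(1-t)^2}.
$$
\end{theor}

The hard half is the lower estimate. In \cite{EEK} it is obtained from outer
functions of prescribed modulus. Their values are controlled through
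harmonic measure, and their norms through the Richter--Sundberg formula for
outer functions \cite{RS}, which leads to multiple integrals that are
estimated region by region. An extremal problem in a weighted Sobolev space
completes the argument. The recent extension to pure superharmonic weights
by Bahajji-El Idrissi, El-Fallah, Elmadani and Hanine
\cite[Theorem 3.1]{BEEH} follows the same strategy. We know of no other
proof.

We use instead a test function that is linear in the data. For $\zeta=1$,
with $\varphi(t)$ the denominator in $J$, it is
\begin{equation}\label{test}
f_\rho(z):=\int_0^\rho\frac{1-t}{1-tz}\,\frac{dt}{\varphi(t)}.
\end{equation}
Szeg\H{o} kernels are eigenvectors of all difference quotients. Hence the
difference quotients of $f_\rho$ are again integrals of Szeg\H{o} kernels,
and one application of Hilbert's inequality bounds their norms. No
regularity of $\varphi$ is needed, and no integral has to be split. The upper
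estimate rests on the same inequality in its Fej\'er--Riesz form, so
Douglas' formula is not needed either.

Two ideas are taken from \cite{EEK}: the upper estimate is obtained by
integrating $f'$ towards the boundary and applying the Cauchy--Schwarz
inequality, and the test function is built from the density $1/\varphi$.
The description of $\cD_\xi$ by difference quotients is due to Richter and
Sundberg \cite{RS}. The eigenvector property of the Szeg\H{o} kernel is well
known; see \cite{Sa} for its role in local Dirichlet spaces.

\subsection{Capacity}
For $u\in L^2(\TT)$, define $\cD_\xi(u)$ by \eqref{local}, with $u(\xi)$ the
non-tangential limit of the Poisson integral $P[u]$. Let $\cD^h(\mu)$ be the
space on which $\|u\|_\mu^2:=\|u\|_{L^2(m)}^2+\int\cD_\xi(u)\,d\mu(\xi)$ is
finite. The Beurling--Deny \emph{capacity} $c_\mu(E)$ of $E\subset\TT$ is the
infimum of $\|u\|_\mu^2$ over those $u\ge0$ in $\cD^h(\mu)$ that satisfy
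$u\ge1$ a.e.\ on some open set containing $E$. The real part of $f_\rho$
gives a quick proof of \cite[Theorem 2]{EEK}.

\begin{theor}\label{tharc}
If $0\le\rho<1$ and $I\subset\TT$ is an arc of length $1-\rho$ centered at
$\zeta$, then
$$
(9\pi)^{-2}\le c_\mu(I)\,k^\mu(\rho\zeta,\rho\zeta)\le(1+16\pi)^2.
$$
\end{theor}

The criteria for general polar sets given in \cite{EEK} are not considered
here.

Section 2 contains two classical lemmas, with their proofs. The norm of
$f_\rho$ is estimated in Section 3, and Theorem \ref{thkernel} is proved in
Section 4. Section 5 deals with Theorem \ref{tharc} and ends with a remark
on superharmonic weights.

After a rotation we may take $\zeta=1$, and we do so from now on. For
$0\le t<1$ we write
$$
V(t):=\int\frac{d\mu(\xi)}{|1-t\xi|^2},\qquad
\varphi(t):=(1-t)P[\mu](t)+(1-t)^2,
$$
so that $J=\int_0^\rho dt/\varphi(t)$. Since $P[\mu](t)=(1-t^2)V(t)$,
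\begin{equation}\label{phi}
(1-t)^2\big(1+V(t)\big)\le\varphi(t)\le2(1-t)^2\big(1+V(t)\big).
\end{equation}

\section{Preliminaries}

\subsection{Norm formula}
When $f(\xi)$ exists, put
$$
Q_\xi f(z):=\frac{f(z)-f(\xi)}{z-\xi}.
$$

\begin{lem}[\cite{RS}]\label{lemQ}
If $f\in H^2$ and $\cD_\xi(f)<\infty$, then $Q_\xi f\in H^2$ and
$\|Q_\xi f\|_{H^2}^2=\cD_\xi(f)$.
\end{lem}

\begin{proof}
For $R>1$ we have $|\lambda-R\xi|\ge|\lambda-\xi|$ on $\TT$, so the functions
$(f-f(\xi))/(z-R\xi)$ are bounded in $H^2$ by $\cD_\xi(f)^{1/2}$. They tend to
$Q_\xi f$ locally uniformly as $R\downarrow1$. Thus $Q_\xi f\in H^2$, and its
norm is read off from its boundary values.
\end{proof}

\subsection{The Fej\'er--Riesz inequality}
Part (1) below is the Fej\'er--Riesz inequality on a radius. Its dual (2) is
a form of Hilbert's inequality. The proof is the classical one; see
\cite[Chapter 3]{Du}.

\begin{lem}\label{lemFR}
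\leavevmode
\begin{enumerate}
\item If $g\in H^2$, then
$\displaystyle\int_0^1|g(t)|^2dt\le\pi\|g\|_{H^2}^2$.
\item If $\rho<1$, $h\in L^2(0,\rho)$ and
$\displaystyle F(z)=\int_0^\rho\frac{h(t)}{1-tz}\,dt$, then
$\displaystyle\|F\|_{H^2}^2\le\pi\int_0^\rho|h(t)|^2dt$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replacing the Taylor coefficients by their moduli and using monotone
convergence, we may assume that $g$ is a polynomial with nonnegative
coefficients. Cauchy's theorem on the upper half-disc then gives
$$
\int_0^1g(t)^2dt\le\int_{-1}^1g(t)^2dt
\le\int_0^\pi|g(e^{i\theta})|^2d\theta=\pi\|g\|_{H^2}^2.
$$
(2) The function $F$ is holomorphic near $\overline\DD$, with Taylor
coefficients $\int_0^\rho h(t)t^ndt$. So, by (1),
\[
\|F\|_{H^2}^2=\int_0^\rho h(t)\overline{F(t)}\,dt
\le\sqrt\pi\,\|h\|_{L^2(0,\rho)}\|F\|_{H^2}.\qedhere
\]
\end{proof}

\section{Norm estimate of test functions}

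\begin{prop}\label{proptest}
The function $f_\rho$ of \eqref{test} satisfies $\|f_\rho\|_\mu^2\le\pi J$.
\end{prop}

\begin{proof}
The function $f_\rho$ is holomorphic near $\overline\DD$. From the identity
$$
\frac1{z-\xi}\Big(\frac1{1-tz}-\frac1{1-t\xi}\Big)
=\frac{t}{1-t\xi}\cdot\frac1{1-tz}
$$
we obtain
$$
Q_\xi f_\rho(z)=\int_0^\rho\frac{t(1-t)}{(1-t\xi)\varphi(t)}\,\frac{dt}{1-tz}.
$$
Lemma \ref{lemFR}(2), applied to $f_\rho$ and to $Q_\xi f_\rho$, gives
$$
\|f_\rho\|_{H^2}^2\le\pi\int_0^\rho\frac{(1-t)^2}{\varphi(t)^2}\,dt,
\qquad
\cD_\xi(f_\rho)\le\pi\int_0^\rho\frac{(1-t)^2}{|1-t\xi|^2\varphi(t)^2}\,dt.
$$
Integrate the second inequality against $\mu$ and add the first. By
\eqref{phi},
\[
\|f_\rho\|_\mu^2\le\pi\int_0^\rho\frac{(1-t)^2(1+V(t))}{\varphi(t)^2}\,dt
\le\pi J.\qedhere
\]
\end{proof}

\section{Kernel estimate}

\subsection{Proof of the upper estimate}
Given $g=\sum b_nz^n\in H^2$, let $G=\sum|b_n|z^n$. As $G$ is nonnegative and
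convex on $[0,1)$,
$$
|g(t)|+(1-t)|g'(t)|\le2\Big(G(t)+\frac{1-t}2\,G'(t)\Big)
\le2\,G\Big(\frac{1+t}2\Big).
$$
Lemma \ref{lemFR}(1), applied to $G$, therefore yields
\begin{equation}\label{radial}
\int_0^1\big(|g(t)|+(1-t)|g'(t)|\big)^2dt\le8\pi\|g\|_{H^2}^2.
\end{equation}

Now let $f\in\cD(\mu)$. If $\cD_\xi(f)<\infty$ and $g=Q_\xi f$, then
$f'(t)=g(t)+(t-\xi)g'(t)$. Both $1-t$ and $|t-\xi|$ are at most $|1-t\xi|$, so
$$
\frac{1-t}{|1-t\xi|}\,|f'(t)|\le|g(t)|+(1-t)|g'(t)|.
$$
Use \eqref{radial} for $f$ itself and, by Lemma \ref{lemQ}, for $g$. This gives
$$
\int_0^1(1-t)^2|f'(t)|^2dt\le8\pi\|f\|_{H^2}^2,\qquad
\int_0^1\frac{(1-t)^2}{|1-t\xi|^2}|f'(t)|^2dt\le8\pi\cD_\xi(f).
$$
Integrating the second inequality against $\mu$, adding the first and using
\eqref{phi}, we find that $\int_0^1|f'|^2\varphi\,dt\le16\pi\|f\|_\mu^2$. By
the Cauchy--Schwarz inequality,
$$
|f(\rho)|\le|f(0)|+\int_0^\rho|f'(t)|\,dt
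\le\big(1+\sqrt{16\pi J}\,\big)\|f\|_\mu.
$$
Hence $k^\mu(\rho,\rho)\le(1+\sqrt{16\pi J})^2\le(1+16\pi)(1+J)$.

\subsection{Proof of the lower estimate}
Taking $f=1$ in \eqref{extremal} shows that $k^\mu(\rho,\rho)\ge1$, which
settles the case $\rho=0$. Let $\rho>0$. For $0\le t\le\rho$ we have
$1-t\rho\le1-t^2\le2(1-t)$, whence $f_\rho(\rho)\ge J/2$. By Proposition
\ref{proptest},
$$
k^\mu(\rho,\rho)\ge\frac{f_\rho(\rho)^2}{\|f_\rho\|_\mu^2}\ge\frac J{4\pi}.
$$
Together the two bounds give $1+J\le(1+4\pi)k^\mu(\rho,\rho)$. Theorem
\ref{thkernel} is proved.\hfill$\Box$

\section{Capacity}

\subsection*{Proof of Theorem \ref{tharc}}
We begin with the upper bound. Let $\rho>0$. For $\lambda\in\TT$ and
$0\le t\le\rho$,
$$
\re\frac{1-t}{1-t\lambda}\ge\frac{(1-t)^2}{|1-t\lambda|^2}.
$$
The right side is positive. It is at least $1/4$ on the open arc
$U=\{e^{i\theta}:|\theta|<1-\rho\}$, because there
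$|1-t\lambda|\le(1-t)+|\theta|\le2(1-t)$. So $u=(4/J)\re f_\rho$ is
nonnegative, and $u\ge1$ on $U\supset I$. Proposition \ref{proptest} gives
$Jc_\mu(I)\le16\pi$, and this is trivially true for $\rho=0$ too. The function
$u=1$ gives $c_\mu(I)\le1$. Thus $(1+J)c_\mu(I)\le1+16\pi$, and Theorem
\ref{thkernel} yields the upper bound.

For the lower bound we evaluate a Poisson integral at $\rho$, as in
\cite{EEK}. Let $u\in\cD^h(\mu)$ satisfy $u\ge0$, and $u\ge1$ a.e.\ on $I$.
Let $f$ be the orthogonal projection of $u$ onto $H^2$. We claim that
$\|f\|_\mu\le\|u\|_\mu$. Indeed, if $\cD_\xi(u)<\infty$, then
$u=u(\xi)+(\lambda-\xi)v$ with $\|v\|_{L^2(m)}^2=\cD_\xi(u)$. Let $g$ be the
projection of $v$ onto $H^2$. Comparing Fourier coefficients of positive
index, we see that $f=c+(z-\xi)g$ for a constant $c$. Since
$|g(z)|\le\|g\|_{H^2}(1-|z|)^{-1/2}$, the non-tangential limit of $f$ at $\xi$
is $c$. Hence $\cD_\xi(f)=\|g\|_{H^2}^2\le\cD_\xi(u)$, and the claim follows.

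Since $u\ge0$, we have $P[u]=2\re f-f(0)\le2|f|$. On the other hand,
$|\lambda-\rho|\le\frac32(1-\rho)$ for $\lambda\in I$. Therefore
$$
\frac2{9\pi}\le\int_I\frac{1-\rho^2}{|\lambda-\rho|^2}\,dm(\lambda)
\le P[u](\rho)\le2|f(\rho)|\le2\,k^\mu(\rho,\rho)^{1/2}\|u\|_\mu.
$$
It remains to take the infimum over $u$.\hfill$\Box$

\subsection*{Remark}
Definitions \eqref{local} and \eqref{poisson} make sense when $\mu$ is a
finite positive measure on the closed disc $\overline\DD$. The resulting
spaces $\cD(\mu)$ are the Dirichlet spaces with superharmonic weights; see
\cite{Al} and \cite[Section 2]{EKKMR}. \emph{Theorem \ref{thkernel} holds for
these measures, with the same constants and the same proof.} Indeed, Lemma
\ref{lemQ} is immediate for $|\xi|<1$. Elsewhere in Sections 3 and 4, the
position of $\xi$ enters only through the inequalities $1-t\le|1-t\xi|$ and
$|t-\xi|\le|1-t\xi|$, which hold whenever $|\xi|\le1$.

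If $d\mu(w)=(1-|w|^2)\,d\sigma(w)$ with $\sigma$ a positive measure on $\DD$,
then $P[\mu]$ is the function $V_\sigma$ of \cite{BEEH}, and we recover
\cite[Theorem 3.1]{BEEH}.

\end{document}
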